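\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{result}{Result}
\newtheorem*{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\bo}{\mathbf 0}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bd}{\mathbf d}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{All B\"acklund transformations of the fourth Painlev\'e hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 34M55; Secondary 12H05, 33E17, 37K35}

\begin{abstract}
Gordoa, Joshi and Pickering constructed B\"acklund transformations (BTs)
for the fourth Painlev\'e ($P_{IV}$) hierarchy associated with dispersive
water waves, and reduced the known BTs of $P_{IV}$ itself to a single
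nontrivial one. Here we determine all the BTs of every member of this
hierarchy of order $2n\geq4$, for all values of the parameters. We prove
that any algebraic relation between two generic solutions, with arbitrary
coefficients and an arbitrary change of independent variable, comes from an
explicit group $\ZZ^2\rtimes(\ZZ_2\times\ZZ_{2n+2})$. Any number of generic
solutions, no two of which are related by this group, are algebraically
independent. We also prove that a generic solution cannot be obtained by
solving equations of lower order.
\end{abstract}

\maketitle

\section{Introduction}

Painlev\'e and his school set out to find ordinary differential equations
(ODEs) whose solutions are new functions \cite{P02,G10}. Any candidate
raises two questions. Can its solutions be obtained from equations of lower
order? And are the functions that it defines, for the same or for different
values of its parameters, independent of one another? For the six Painlev\'e
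equations the first question was answered only late in the twentieth
century; see \cite{N88} for $P_I$, and \cite{UW} for $P_{II}$ and $P_{IV}$.

The second question concerns B\"acklund transformations (BTs). Groups of BTs
have long been known for $P_{II}$--$P_{VI}$, that of $P_{IV}$ being of type
$A_2^{(1)}$ \cite{O86,NY}. It is much harder to show that there are no
others. Nishioka proved that distinct solutions of $P_I$ are algebraically
independent \cite{N04}. Equations with transcendental parameters were
treated by Nagloo and Pillay \cite{NP} and by Freitag and Nagloo \cite{FN}.
Very recently Eagles and Nagloo have shown, for all parameter values, that
the classical BTs account for every algebraic relation between generic
solutions of $P_{II}$ \cite{EN}. All these results are for second order
equations, and we know of no such classification for the higher members of a
Painlev\'e hierarchy.

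For hierarchies the emphasis, since Airault's work on the $P_{II}$ hierarchy
\cite{Air}, has been on constructing BTs. Gordoa, Joshi and Pickering derived
a $P_{IV}$ hierarchy from the dispersive water wave (DWW) hierarchy
\cite{GJP01}; for its isomonodromic description see \cite{GJP06,Koike,AM}. In
\cite{GJP05} they extended the pattern of BTs of $P_{IV}$ to this hierarchy
and its modifications, and showed that the ``hat'' and ``tilde'' BTs of
$P_{IV}$ are conjugate under a scaling. For the higher members, however, the
auto-BTs of \cite{GJP05} leave the unmodified variables unchanged, and
``hat'' and ``tilde'' become Miura maps between different modifications. It
was left undecided which BTs the hierarchy really has.

The purpose of the present paper is to decide this. For every member of order
$2n\geq4$, with no restriction on the parameters, we show that all algebraic
relations between generic solutions are generated by one Schlesinger
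transformation, the change of sign of one parameter, and a cyclic group of
order $2n+2$. The precise statement is the Theorem of Section Seven. On the
way we answer the first of the above questions for the generic solutions of
all these equations.

We claim no novelty for the existence of the transformations. They are of a
standard kind \cite{JM}; see \cite{Sakka} for the second member of the
hierarchy, and \cite{FIK,AS} for the connection with the Volterra lattice.
What is new is that the list is complete. The proof also borrows several
ideas. Leading forms are used to study invariant polynomials in
\cite{N88,UW}. The reduction of an algebraic relation to a rational one, and
then to a logarithmic derivative, is the strategy of \cite{N04,EN}. The action
of BTs on a lattice of divisor classes is familiar from \cite{O86,Sakai}, and
the link between Laurent solutions and divisors from \cite{AvM}. Two facts
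allow us to work at arbitrary order: the dominant terms of the hierarchy
define a linear flow on a {\em simple} Jacobian, and every BT must preserve
the weighted degree.

The paper is arranged as follows. Section Two describes the hierarchy, and
Section Three its BTs. In Section Four we study its dominant terms. We use
these in Section Five to find its invariant hypersurfaces and to prove
irreducibility. In Section Six we classify its movable poles. In Section Seven
we identify an arbitrary BT with one of those of Section Three. Section Eight
contains our conclusions. Each numbered Result summarizes the derivation that
precedes it.

\section{The fourth Painlev\'e hierarchy and its modification}

The gradients $(K_i,L_i)$ of the Hamiltonians of the DWW hierarchy \cite{Kup}
are the differential polynomials in $u,v$ given by $K_0=0$, $L_0=2$ and
\begin{equation}\label{rec}
\begin{aligned}
2L_{i+1}&=2K_i+uL_i-L_{i,x},\\
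2K_{i+1,x}&=uK_{i,x}+K_{i,xx}+2vL_{i,x}+v_xL_i .
\end{aligned}
\end{equation}
They are homogeneous of weights $i+1$ and $i$ when $u$, $v$, $d/dx$ have
weights $1$, $2$, $1$. We put
\[
K=K_n+\sum_{i=1}^{n-1}h_iK_i,\qquad L=L_n+\sum_{i=1}^{n-1}h_iL_i+2x .
\]
The $n$th member of the $P_{IV}$ hierarchy of \cite{GJP01,GJP05}, with the
nonzero constant $g_n$ of those papers scaled to $2$, is the system of order
$2n$
\begin{equation}\label{hier}
L_x=2K+uL+4\gamma,\qquad K_x=\frac{(K+2\gamma)^2-4\theta^2}{L}-vL .
\end{equation}
Here $h_i,\gamma,\theta\in\CC$, and the parameters of \cite{GJP05} are
$\alpha=1-2\gamma$ and $\beta=4\theta$. The case $n=1$ is $P_{IV}$.
{\em We assume throughout that $n\geq2$.}

Our coefficients lie in an arbitrary algebraically closed differential field
$k\supset\CC(x)$, with derivation $D=d/dx$. A solution $(u,v)$, in a
differential extension of $k$, is {\em generic} if the field $\cF$ generated
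over $k$ by $u$, $v$ and their derivatives has transcendence degree $2n$.
This is the algebraic form of the notion of general solution.

We first rewrite (\ref{hier}) in Lax form. By (\ref{rec}), the series
\[
\mathsf a=1+\tfrac12\sum_{i\geq0}K_i\lambda^{-i-1},\qquad
\mathsf b=\tfrac12\sum_{i\geq0}L_i\lambda^{-i-1},\qquad
\mathsf c=-\mathsf a_x-v\mathsf b
\]
satisfy
\begin{equation}\label{res}
\mathsf b_x=2\mathsf a-(2\lambda-u)\mathsf b,\qquad
\mathsf c_x=2v\mathsf a+(2\lambda-u)\mathsf c,\qquad
\mathsf a^2+\mathsf b\mathsf c=1 .
\end{equation}
The last equation holds because its left-hand side has zero derivative and
homogeneous coefficients. Equations (\ref{res}) determine the three series
recursively from their values $1,0,0$ at $\lambda=\infty$. Now set
\[
P=\lambda^{n+1}+\sum_{i=1}^{n-1}h_i\lambda^{i+1}+x\lambda+\gamma ,
\]
and let $a,b,c$ be the polynomial parts of $P\mathsf a$, $P\mathsf b$,
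$P\mathsf c$. A subscript $j$ on a function of $\lambda$ will denote the
coefficient of $\lambda^j$. Thus $a_0=K/2+\gamma$, $b_0=L/2$ and
\begin{equation}\label{top}
a_n=h_{n-1},\quad a_{n-1}=P_{n-1}+v/2,\quad b_{n-1}=h_{n-1}+u/2,\quad c_n=-v .
\end{equation}
Consider the conditions
\begin{gather}
a_x=\lambda-c-vb,\qquad b_x=2a-(2\lambda-u)b,\qquad
c_x=2va+(2\lambda-u)c,\label{lax}\\
F:=a^2+bc=P^2+Q,\qquad \deg_\lambda Q\leq n,\qquad F(0)=\theta^2 .\label{spec}
\end{gather}
All of these hold identically in $u$ and $v$, except for $F(0)=\theta^2$ and
the constant terms of the equations for $b_x$ and $c_x$. The constant term for
$b_x$ is the first equation of (\ref{hier}), which by (\ref{res}) can also be
written
\begin{equation}\label{first}
\big((P-\tfrac12)\mathsf b\big)_{-1}=0 .
\end{equation}
The condition $F(0)=\theta^2$ is the second equation of (\ref{hier}), and its
derivative gives the constant term for $c_x$. Conversely, the positive powers
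of $\lambda$ in the equations for $b_x$ and $c_x$, together with the powers
above $\lambda^n$ in $F$, determine $a,b,c$ recursively from their leading
terms. We therefore have:

\begin{result}\label{Rlax}
The pair $(u,v)$ solves {\rm(\ref{hier})} if and only if {\rm(\ref{lax})} and
{\rm(\ref{spec})} hold for some polynomials $a,b,c$, with $a$ monic of degree
$n+1$, $b$ monic of degree $n$, $b_0\neq0$ and $\deg_\lambda c\leq n$.
\end{result}

From (\ref{lax}) we get $F_x=2\lambda a$. Writing $H=Q_n$, it follows that
\begin{equation}\label{DQ}
DQ_j=2(a_{j-1}-P_{j-1})\quad(1\leq j\leq n),\qquad DH=v .
\end{equation}
From now on $(u,v)$ is generic. The ring
\[
A=k[a_0,\ldots,a_{n-1},b_0,\ldots,b_{n-1},c_0]
\]
contains $u,v,c_1,\ldots,c_n$, by (\ref{top}) and (\ref{spec}). So it is stable
under $D$ and has fraction field $\cF$, and the only relation between its
generators is $a_0^2+b_0c_0=\theta^2$.

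We now turn to the modified hierarchy. Put
\[
V=(\theta-a_0)/b_0,\qquad W=u-V .
\]
Then (\ref{lax}) gives the Miura map $u=V+W$, $v=VW+V_x$, and (\ref{hier})
becomes
\begin{equation}\label{mod}
K+VL+2\gamma-2\theta=0,\qquad L_x=(W-V)L+4\theta .
\end{equation}
This is the first modified hierarchy of \cite{GJP05}, and the second
modifications of that paper differ from it by linear changes of variables. All
of them have the same field $\cF$, so our results apply to them all.

We define polynomials $s$ and $e$ by $s=a+Vb$ and $2\lambda e=c-2Va-V^2b$. Then
$s_0=\theta$, $s_n=h_{n-1}+V$, $e_n=-V$ and
\begin{equation}\label{bse}
Db=2s-(2\lambda+V-W)b,\quad Ds=\lambda(1-2e-2Vb),\quad F=s^2+2\lambda be .
\end{equation}
In particular $e$ is the polynomial part of $(P^2-s^2)/(2\lambda b)$.

For $j\geq1$ the linear part of $K_j$ is $2^{1-j}v^{(j-1)}$, and that of $L_j$
contains $(-2)^{1-j}u^{(j-1)}$. Hence (\ref{mod}) expresses $V^{(n)}$ and
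$W^{(n)}$ as polynomials in lower derivatives, and
\[
R=k[V,W,\ldots,V^{(n-1)},W^{(n-1)}]=k[b_0,\ldots,b_{n-1},s_1,\ldots,s_n]
\]
is a polynomial ring, stable under $D$ and containing $A$. Its two sets of
generators are related by a triangular substitution which respects weights,
where $V^{(j-1)}$, $W^{(j-1)}$, $b_{n-j}$ and $s_{n+1-j}$ have weight $j$.

Finally, the flow preserves volume. Indeed $W-V=2(b_{n-1}-s_n)$ and
$\partial e_{j-1}/\partial s_j=b_{n-1}-s_n$, so that
\begin{equation}\label{divfree}
\sum_j\frac{\partial(Db_j)}{\partial b_j}=2n(b_{n-1}-s_n)+2b_{n-1}
=-\sum_j\frac{\partial(Ds_j)}{\partial s_j}.
\end{equation}

\section{B\"acklund transformations for the hierarchy}

The system (\ref{lax}) is the compatibility condition of the Riccati equations
\begin{equation}\label{ric}
y_x=-v+(2\lambda-u)y-y^2,\qquad \lambda y_\lambda=c+2ay-by^2 ,
\end{equation}
and we obtain BTs from substitutions which preserve their form. The
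substitution $\tilde y=W(y+V)/(2\lambda-V-y)$ gives
\begin{equation}\label{T}
T_+:\qquad \tilde u=u-W_x/W,\qquad \tilde v=VW,
\end{equation}
with
\[
\tilde a=s+e-\tfrac12,\qquad \tilde b=(2\lambda b-2s-e+1)/W,\qquad
\tilde c=We .
\]
These polynomials have the degrees and leading coefficients required by
Result~\ref{Rlax}, and $\tilde F=F-s+\frac14$. So $T_+$ is a BT, with
\[
\tilde h_i=h_i,\qquad\tilde\gamma=\gamma-\tfrac12,\qquad
\tilde\theta=\theta-\tfrac12,\qquad \tilde H=H-V .
\]
It is birational, since $W=(-\tilde\theta-\tilde a_0)/\tilde b_0$ and
$V=\tilde v/W$.

Let $S$ be the map $\theta\to-\theta$, which fixes $u$ and $v$. Written in the
modified variables, this is the BT called $S$, or $t^\ddagger$, in
\cite{GJP05}. Let $T_-=ST_+S$. This is given by (\ref{T}) with $V=V^+$
replaced by $V^-=(-\theta-a_0)/b_0$. We have just seen that $\tilde V^-=W$. A
second use of (\ref{T}) then shows that $T_-T_+$ is
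\begin{equation}\label{toda}
u\to u-D\log(v-u_x),\qquad v\to v-u_x,\qquad H\to H-u .
\end{equation}
This does not involve the sign of $\theta$, and so $T_+$ and $T_-$ commute.

For $\bp=(i,j)\in\ZZ^2$ we attach the subscript $\bp$ to quantities belonging
to the solution $T_+^iT_-^j(u,v)$. Its parameters are $\gamma-(i+j)/2$ and
$\theta-(i-j)/2$. With $\bi=(1,0)$, $\bj=(0,1)$ and $\bd=(1,1)$ we have
\begin{equation}\label{Hdiff}
V=H_\bo-H_\bi,\qquad V^-=H_\bo-H_\bj,\qquad u=H_\bo-H_\bd .
\end{equation}
From $Db_0=2a_0+ub_0$, (\ref{T}) and (\ref{toda}) we then obtain
\begin{equation}\label{logs}
\begin{aligned}
D\log b_0&=H_\bi+H_\bj-H_\bo-H_\bd,\\
D\log W&=H_\bo+H_{\bi+\bd}-H_\bi-H_\bd,\\
D\log v&=H_\bd+H_{-\bd}-2H_\bo .
\end{aligned}
\end{equation}

Next let $\zeta^{2n+2}=1$, and put $\epsilon=\zeta^{n+1}=\pm1$. We define
\begin{equation}\label{Z}
Z_\zeta:\qquad \tilde x=\epsilon\zeta x,\qquad \tilde v=v/\zeta^2,\qquad
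\tilde u=\begin{cases}u/\zeta&(\epsilon=1),\\
(u+v_x/v)/\zeta&(\epsilon=-1).\end{cases}
\end{equation}
This comes from (\ref{ric}) on putting $\lambda=\zeta\tilde\lambda$, and
$\tilde y=y/\zeta$ or $\tilde y=v/(\zeta y)$ respectively. The new polynomials
are $(a,\zeta b,c/\zeta)$ or $(-a,\zeta c/v,vb/\zeta)$, and $F$ is unchanged.
So Result~\ref{Rlax} applies with
$\tilde P(\tilde\lambda)=\epsilon P(\zeta\tilde\lambda)$, that is, with
\[
\tilde h_i=\zeta^{i-n}h_i,\qquad \tilde\gamma=\epsilon\gamma,\qquad
\tilde\theta=\theta .
\]
For $\epsilon=1$ this is a scaling like the one used in \cite{GJP05}, and it
commutes with $T_\pm$.

For $\epsilon=-1$ the map $Z_\zeta$ replaces $V^\pm$ by $v/(\zeta V^\pm)$. The
solution $Z_\zeta T_+(u,v)$ therefore has $V/\zeta$ in place of $V^-$, and
$v/(\zeta V)$ in place of $u-V^-$. Hence (\ref{T}) gives
$T_-Z_\zeta T_+=Z_\zeta$. Also $Z_\zeta Z_{\zeta'}=Z_{\zeta\zeta'}$, and $S$
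commutes with every $Z_\zeta$. Thus every composition of our BTs has the form
$S^\sigma Z_\zeta T_+^iT_-^j$ with $\sigma\in\{0,1\}$. These maps act
differently on $(x,\gamma,\theta)$, and so they form a group
\[
\mathcal G\cong\ZZ^2\rtimes(\ZZ_2\times\ZZ_{2n+2}).
\]

\section{The dominant terms of the hierarchy}

We give weight zero to all elements of $k$, including $x$. The weighted degree
on $R$ extends to a function $\deg$ on $\cF$. Each $f\neq0$ has a leading form
$\bar f$, which lies in the fraction field $\cF_0$ of a second copy $R_0$ of the
polynomial ring. We have $\deg Df\leq\deg f+1$, and the part of $Df$ of degree
$\deg f+1$ is $D_0\bar f$, where $D_0$ is the $k$-linear derivation defined by
the terms of weight $n+1$ in (\ref{mod}).

We keep the same letters for the dominant parts of our polynomials, $\lambda$
having weight one. Thus in $R_0$ we have $s_0=0$,
$a=s-Vb=\lambda^{n+1}+O(\lambda^{n-1})$ and
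\begin{equation}\label{dom}
\begin{gathered}
D_0b=2s-(2\lambda+V-W)b,\qquad D_0s=-2\lambda(e+Vb),\qquad D_0F=0,\\
F=s^2+2\lambda be=\lambda^{2n+2}+Q_n\lambda^n+\cdots+Q_1\lambda .
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{invb}
Q_1=2b_0e_0,\qquad 1/b_0=(2a_0-D_0s_1)/Q_1 .
\end{equation}
We note that $b_0$ does not divide $e_0$: for $b=\lambda^n$ we have
$2e_0=-(s^2)_{n+1}\neq0$.

We begin by showing that the dominant system has no constant solution, in any
extension of $k$, other than $V=W=0$. For a constant solution, (\ref{dom}) gives
\[
F=b^2\big(\lambda^2-(V+W)\lambda+\tfrac14(V-W)^2\big).
\]
Since also $F(0)=0$, the polynomial $\lambda F_\lambda-(2n+2)F$ is divisible by
$\lambda b$. Its degree is at most $n$, so it vanishes. Hence
$F=\lambda^{2n+2}$ and $V=W=0$.

Now let $-\mu$ be a real valuation of $\cF$, trivial on $k$, with
$\mu(Df)\leq\mu(f)+1$ for all $f$. Suppose that $\rho=\max(\mu(V),\mu(W))>1$.
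Every monomial in (\ref{mod}) which contains a derivative, or has weight less
than $n+1$, then has $\mu<(n+1)\rho$. We divide (\ref{mod}) by the $(n+1)$th
power of whichever of $V,W$ has $\mu=\rho$, and pass to the residue field. This
yields a nonzero constant solution of the dominant system, which is impossible.
So $\rho\leq1$, and we obtain:

\begin{result}\label{Rbound}
If $-\mu$ is a real valuation of $\cF$, trivial on $k$, with
$\mu(Df)\leq\mu(f)+1$ for all $f$, then $\mu(f)\leq\deg f$ for all $f\in R$.
\end{result}

We next linearize the dominant system by Jacobi's construction \cite{Mum}. Let
$\lambda_1,\ldots,\lambda_n$ be the roots of $b$, and put $y_i=s(\lambda_i)$.
These $2n$ quantities determine $b$ and $s$, and they satisfy
$y_i^2=F(\lambda_i)$. So the $Q_j$ are algebraically independent, of degrees
$2n+2-j$. Moreover $\cF_0$ is the function field, over
$\cK=k(Q_1,\ldots,Q_n)$, of the $n$th symmetric power of the curve
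$C:y^2=F(\lambda)$ of genus $n$. It is therefore also the function field of the
Jacobian $J$ of $C$. By (\ref{dom}), $D_0\lambda_i=-2y_i/b_\lambda(\lambda_i)$,
whence
\[
\sum_i\lambda_i^{\,j}D_0\lambda_i/y_i=-2\delta_{j,n-1}\qquad(0\leq j\leq n-1).
\]
Thus $D_0$ is a nonzero translation invariant vector field on $J$.

We now use Zarhin's theorem \cite{Zar}: in characteristic zero, if a polynomial
$f$ of degree $m\geq5$ has Galois group $S_m$, then the Jacobian of $y^2=f$ has
endomorphism ring $\ZZ$ over the algebraic closure. Under
$\lambda\to1/\lambda$ our curve takes this form, with $m=2n+1$ and $f$ the
reciprocal polynomial of $F/\lambda$. The Galois group is $S_{2n+1}$, because
this is already so for the specialization $\lambda^{2n+1}+Q_2\lambda+Q_1$, a
generic trinomial. Hence $J$ is simple over the algebraic closure $\bar\cK$.

A subvariety tangent to a nonzero invariant vector field has a stabilizer of
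positive dimension. So no proper subvariety of $J$ is tangent to such a field.
In particular such a field has no nonconstant first integral, and it raises the
order of a pole along any prime divisor by exactly one.

Let us locate the poles of $a_0,\ldots,a_{n-1}$ on $J$. The polynomial
$a-\lambda^{n+1}$ interpolates the function $y-\lambda^{n+1}$ at the points
$(\lambda_i,y_i)$. It stays finite while these points are finite, unless two of
them are conjugate, and that happens only in codimension two on $J$. The
function $y-\lambda^{n+1}$ is regular at one of the two points at infinity of
$C$, and behaves like $-2\lambda^{n+1}$ at the other. By Newton's interpolation
formula, $a$ stays finite when $(\lambda_1,y_1)$ tends to the first point. When
it tends to the second,
\[
a=-2\lambda_1^2\prod_{i>1}(\lambda-\lambda_i)+O(\lambda_1).
\]
So the $a_j$ have poles only along one translate of the theta divisor, and every
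nontrivial $\bar\cK$-linear combination of them has a pole there of order
exactly two. If $D_0g$ is a linear combination of $1$ and the $a_j$, then $g$ has
at most a simple pole along this divisor and no other pole. Since the theta
divisor is a principal polarization, $g$ is constant. Thus:

\begin{result}\label{Rjac}
No proper subvariety of $J$ is tangent to a nonzero invariant vector field. If
$g\in\bar\cK(J)$ and $D_0g=\xi+\sum_{j<n}\xi_ja_j$ with $\xi,\xi_j\in\bar\cK$,
then $g\in\bar\cK$ and $\xi$ and all the $\xi_j$ vanish.
\end{result}

We call a polynomial {\em invariant} if it divides its derivative. The prime
factors of an invariant polynomial are invariant. In $R_0$ the prime $b_0$ is
invariant. The discriminant of $b$ is a prime which is not invariant, because
$D_0b=2s$ at a double root of $b$, and $s$ need not vanish there.

Let $f$ be an invariant prime of $R_0$ other than $b_0$. Then $f$ divides $G(Q)$
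for some prime $G\in k[Q_1,\ldots,Q_n]$. Otherwise the $f$-adic valuation would
be trivial on $\cK$, and its centre on $J$ would be a proper subvariety tangent
to $D_0$. Consider the open set on which the $\lambda_i$ are distinct and
nonzero. There, after ordering the roots, the hypersurface $G(Q)=0$ is given by
\[
G(Q)=0,\qquad y_i^2=F(\lambda_i)\quad(1\leq i\leq n).
\]
This scheme is flat over the hypersurface $G=0$ in the space of the $Q_j$. Its
generic fibre is integral, since $F$ is a square only at the point $Q=0$, and
$n\geq2$. So the scheme is integral, and $G(Q)$ is a constant multiple of $f$
times a power of $b_0$. We conclude that {\em every invariant polynomial of
$R_0$ has the form}
\begin{equation}\label{darb0}
b_0^{\,r}G(Q),\qquad r\in\ZZ,\quad G\in k[Q_1,\ldots,Q_n].
\end{equation}

\section{Special integrals and irreducibility}

We now return to the full system, in which the $Q_j$ drift according to
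(\ref{DQ}). Let $\cQ=k(Q_1,\ldots,Q_n)\subset\cF$. The leading forms of its
elements are exactly the homogeneous elements of $\cK$. For $g\in\cF$ of degree
$m$ with $\bar g\in\cK$ we define
\[
N(g)=\max\Big\{m-n-1,\ \inf_{G\in\cQ}\deg(g-G)\Big\}<m .
\]
Let $\rho\in\CC$, and suppose that
\begin{equation}\label{hyp}
Dg+\rho g/b_0\in\cQ+\{f:\deg f\leq N(g)\}.
\end{equation}
Write $g=G+g_1$ with $G\in\cQ$ and $\deg g_1\leq N(g)$. By (\ref{DQ}) and
(\ref{hyp}), the part of degree $N(g)+1$ of
\[
2\sum_j\frac{\partial G}{\partial Q_j}\,a_{j-1}+\frac{\rho g}{b_0}+Dg_1
\]
lies in $\cK$. The first two terms have degree at most $m-n$. If $N(g)>m-n-1$,
then $\deg g_1=N(g)$ and $D_0\bar g_1\in\cK$. Result~\ref{Rjac} then gives
$\bar g_1\in\cK$, so that $G$ can be improved, contrary to the definition of
$N(g)$. Hence $N(g)=m-n-1$. Now (\ref{invb}) and Result~\ref{Rjac} give
$\partial\bar g/\partial Q_j=0$ for $j>1$, and
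$Q_1\partial\bar g/\partial Q_1+\rho\bar g=0$. So (\ref{hyp}) implies that
\begin{equation}\label{avg}
N(g)=\deg g-n-1,\qquad \rho\in\ZZ,\qquad \bar g\in k\,Q_1^{-\rho}.
\end{equation}

As a first application, suppose that $g\neq0$ satisfies
\begin{equation}\label{exp}
Dg=(\kappa-\rho/b_0)g,\qquad\kappa\in k .
\end{equation}
Then $D_0\bar g=0$, so $\bar g\in\cK$. Clearly (\ref{hyp}) holds, and hence so
does (\ref{avg}). If $\rho=0$ we can say more, namely that $g\in k$. For on
dividing by $\bar g\in k$, which only changes $\kappa$, we may take $g=1+g_1$
with $\deg g_1<0$. The terms of degree zero in (\ref{exp}) give $\kappa=0$, by
Result~\ref{Rjac}. Then $Dg_1=0$, and (\ref{avg}) for $g_1$ is incompatible with
$\deg g_1<0$ unless $g_1=0$.

Now let $f\in R$ be invariant. The polynomial $Df/f$ has degree at most one, and
$\bar f$ has the form (\ref{darb0}). So $Df/f=r(W-V)+\kappa$ with $\kappa\in k$.
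Since
\[
Db_0=(W-V)b_0+2\theta ,
\]
the function $g=f/b_0^{\,r}$ satisfies (\ref{exp}) with $\rho=2r\theta$. Thus
$\bar f$ is a constant multiple of $b_0^{\,r(1-2\theta)}e_0^{-2r\theta}$, and
both exponents must be non-negative integers. In the strip
$0\leq{\rm Re}\,2\theta<1$ this forces $r\theta=0$, and so
$f\in k\,b_0^{\,r}$.

Our BTs extend this beyond the strip. The map $ST_+$ replaces $(V,W)$ by
$(W,V-W_x/W)$, and $\theta$ by $\frac12-\theta$. It identifies the two rings $R$
once $W$ is inverted, and $W$ is a non-invariant prime in both. In the same way
$S$ identifies the rings for $\theta$ and $-\theta$ once $b_0$ is inverted, and
$b_0$ is not invariant if $\theta\neq0$. These two reflections bring any $\theta$
into the strip. Hence:

\begin{result}\label{Rdarb}
Every constant of $\cF$ lies in $k$. If $2\theta\notin\ZZ$ then $R$ has no
invariant prime. If $\theta=0$ then its only invariant prime is $b_0$.
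\end{result}

As a second application, call $g$ {\em slow} if $\deg D^jg-j\to-\infty$ as
$j\to\infty$. We show that the slow elements of $\cF$ lie in $k$. If
$D_0\bar g\neq0$, then $D_0^j\bar g\neq0$ for all $j$ by Result~\ref{Rjac}, and
$g$ is not slow. So a slow $g\neq0$ has $\bar g\in\cK$ and $\deg Dg\leq\deg g$.
Choose one for which $\deg g-N(g)$ is least. Since $Dg$ is also slow, either
$Dg=0$ or $N(Dg)\leq N(g)$. So (\ref{hyp}) holds with $\rho=0$. By (\ref{avg})
the least value is $n+1$, which is also the greatest possible value. The
argument therefore applies to every slow $g\neq0$, and gives $\bar g\in k$. Then
$g-\bar g$ is slow and of negative degree, and so is zero.

We use this to show that {\em a differential field $E$ between $k$ and the
algebraic closure of $\cF$, of transcendence degree less than $2n$, is equal to
$k$}. We may assume that $E$ lies in a finite Galois extension of $\cF$, to which
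we extend $\deg$. The inequality $\deg Df\leq\deg f+1$ persists, since after
completion such an extension is obtained by enlarging the residue field and
extracting a root of a uniformizer. The leading forms of the elements of $E$
generate a $D_0$-stable subfield $E_0$ of the algebraic closure $\bar\cF_0$, of
transcendence degree less than $2n$.

Suppose that $E_0\not\subset\bar\cK$. Among the $k$-derivations of $\bar\cF_0$,
let $\mathcal X\neq0$ be the space of those which annihilate $E_0$, and
$\mathcal V$ the space of those which annihilate $\cK$. Both are stable under
$[D_0,\cdot\,]$. The invariant vector fields on $J$ give a basis of $\mathcal V$
annihilated by this operator, and the $\partial/\partial Q_j$ give such a basis
of the quotient by $\mathcal V$. In such a basis, the reduced echelon basis of a
stable subspace has constant coefficients, that is, coefficients in $\bar\cK$. So
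$\mathcal X\cap\mathcal V$ is spanned by invariant vector fields. These have a
nonconstant first integral in $E_0$, and so $\mathcal X\cap\mathcal V=0$. It
follows that some $\delta\in\mathcal X$ restricts to a nonzero derivation of
$\bar\cK$, and that $[D_0,\delta]\in\mathcal X\cap\mathcal V=0$. Averaging over
Galois conjugates, we obtain a derivation $\delta$ of $\bar\cK(J)$ with these
same two properties.

This derivation has no poles on $J$. For if $z$ is regular along a prime divisor,
and $\delta z$ has a pole there of the greatest possible order, then
$\delta(D_0z)=D_0(\delta z)$ has a pole of higher order still. So the
Kodaira--Spencer class of $J$ in the direction $\delta$ vanishes. Equivalently,
the differentials $-\lambda^i\,\delta F\,d\lambda/(2y^3)$, obtained by
differentiating the holomorphic differentials $\lambda^id\lambda/y$
($0\leq i<n$), have zero cup product with all holomorphic differentials.
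Computing the cup product by residues at the roots $\omega$ of $F$, we find
\[
\sum_\omega\omega^l\,\frac{(\delta F)(\omega)}{F_\lambda(\omega)^2}=0
\qquad(0\leq l\leq2n-2).
\]
There are $2n+2$ roots, and $\sum_\omega\omega^l/F_\lambda(\omega)=0$ for
$l\leq2n$. So these conditions say that $\delta F\equiv qF_\lambda$ modulo $F$,
for a polynomial $q$ of degree at most two. Setting $\lambda=0$ gives
$q=\lambda\ell$, with $\ell$ of degree at most one. Then
\[
\delta F=\ell\,\big(\lambda F_\lambda-(2n+2)F\big),
\]
because the two sides are congruent modulo $F$ and have degree at most $n+1$. As
$\deg_\lambda\delta F\leq n$, we see that $\ell$ is a nonzero element of
$\bar\cK$. Let $\mathcal E$ be the Euler derivation, which multiplies a
homogeneous element by its weight. We have shown that $\delta+\ell\mathcal E$
annihilates $\cK$, and we have $[D_0,\delta+\ell\mathcal E]=-\ell D_0$. Expand
$\delta+\ell\mathcal E$ in a basis of invariant fields which includes $D_0$. The
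coefficient $g$ of $D_0$ satisfies $D_0g=-\ell$, contrary to Result~\ref{Rjac}.

Hence $E_0\subset\bar\cK$, that is, $\deg Df<\deg f+1$ for all nonzero $f\in E$.
Since degrees are discrete, every element of $E$ is slow. The same holds for each
conjugate of $E$ over $\cF$. So the traces of all the powers of any $f\in E$ are
slow, and lie in $k$. Thus $f\in k$, as asserted.

We now quote two results from the model theory of differential fields. Moosa and
Pillay \cite[Proposition 2.3]{MP} consider a stationary type ${\rm tp}(z/k)$ of
finite rank such that $z$ is algebraic over $k$ and $f$, whenever $f$ is
definable from $z$ over $k$ and is not algebraic over $k$. They prove that either
the type is almost internal to a non locally modular minimal type, or $z$ is
interalgebraic over $k$ with a tuple of independent realizations of a minimal
type over $k$. By the dichotomy theorem (see \cite{PZ}), a non locally modular
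minimal type is nonorthogonal to the constants.

What we have just proved gives this hypothesis for $z=(u,v)$. The first
alternative would produce a new constant in $\cF$ after some extension of $k$ over
which $z$ remains generic. This is excluded by Result~\ref{Rdarb}, which holds for
every $k$. In the second alternative each realization generates a field of
transcendence degree $2n$, so there is only one. The type of $z$ is therefore
minimal, which means the following:

\begin{result}\label{Rirr}
Over any differential extension of $k$, a generic solution of {\rm(\ref{hier})}
is either algebraic or still of transcendence degree $2n$. In particular it does
not lie in any tower of differential extensions of $k$ in which each step has
transcendence degree less than $2n$.
\end{result}

\section{Movable poles}

We now attach to the differential field $\cF$ two structures which any birational
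BT must preserve. The first is the degree. Suppose that $\cF$ is also generated by
a generic solution of a second copy of (\ref{hier}), whose independent variable is
$\tilde x\in k$ with $\phi=D\tilde x\neq0$. Its derivation is
$\tilde D=\phi^{-1}D$. Let $z_i$ and $\tilde z_i$, of weights $w_i$, be the
generators $b_j,s_j$ of the two polynomial rings, and let $\mu$ be the second
degree function.

By (\ref{divfree}) the determinant $\Delta=\det(\partial z_i/\partial\tilde z_j)$
satisfies $D\Delta=0$. So it is a nonzero element of $k$. Using
Result~\ref{Rbound} we have
\[
0=\mu(\Delta)\leq\sum_i\big(\mu(z_i)-w_i\big)\leq0 .
\]
Hence $\mu(z_i)=w_i$, and the $\mu$-leading forms of the $z_i$ have nonzero
Jacobian determinant. They are thus algebraically independent, so that
$\mu=\deg$:

\begin{result}\label{Rdeg}
Two generic solutions which generate the same field define the same degree. In
particular this is so for all the solutions $T_+^iT_-^j(u,v)$.
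\end{result}

The second structure describes the principal families of the Painlev\'e test. By a
{\em divisor} of $\cF$ we mean a discrete valuation $w$, trivial on $k$, whose
residue field $k_w$ has transcendence degree $2n-1$ over $k$. We call it
{\em movable} if $D$ preserves its valuation ring and maps a uniformizer to a unit.
This notion is unchanged when $D$ is replaced by $\phi^{-1}D$. Every non-invariant
prime of $R$ defines a movable divisor.

For movable $w$, the Taylor map $f\mapsto\sum_j(D^jf\bmod w)\,t^j/j!$ extends to an
embedding of $\cF$ in $k_w((t))$. It takes $D$ to $d/dt$, and $w$ to the order in
$t$. In particular $w(f)$ is the residue of $Df/f$.

We shall need to allow for branching. So consider any differential embedding of
$\cF$ in a field of Puiseux series $k'((t^{1/\nu}))$, with $k'\supset k$, which is
the Taylor map on $k$ and whose valuation is a divisor $w$. By Result~\ref{Rbound},
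$V$ and $W$ have poles of order at most one. Let $V_*$ and $W_*$ be their
coefficients of $t^{-1}$. The generators of $R$ have expansions
$z_i=\sum_{r\geq0}z_{i,r}t^{r-w_i}$. The vector ${\bf z}_0=(z_{i,0})$ is determined
by $(V_*,W_*)$, and gives a solution $(V_*/t,W_*/t)$ of the dominant system. For
$r>0$ we have the usual recursion
\begin{equation}\label{kow}
(r-M){\bf z}_r=\mbox{a polynomial in $x$ and the ${\bf z}_{r'}$ with $r'<r$}.
\end{equation}
The eigenvalues of the $2n\times2n$ matrix $M$ are the resonances. They are those
$r$ for which the linearized dominant system has a nonzero solution with components
proportional to $t^{r-w_i}$. Also $M$ is the Jacobian matrix of the equations for
${\bf z}_0$. Since $k_w$ lies in the field generated over $k$ by all the
${\bf z}_r$, we must have
\begin{equation}\label{count}
\sum_{r\geq0}\dim\ker(r-M)\geq2n-1 .
\end{equation}
Moreover, the least non-integer $r$ with ${\bf z}_r\neq0$, if there is one, is a
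resonance.

If $V_*=W_*=0$, the linearized system is $V^{(n)}=W^{(n)}=0$, and the resonances
are the integers $w_i$. So the elements of $R$ are power series in $t$. Let
$\mathfrak p\subset R$ be the centre of $w$. All the Taylor coefficients lie in
$R/\mathfrak p$, so $k_w$ is the fraction field of this ring, and $\mathfrak p$ has
height one. Thus $w$ is given by a prime of $R$. This prime is not invariant, since
differentiation lowers its order. The same argument shows that a movable divisor at
which $u$ and $v$ are regular has a centre of height one in $A$.

If $(V_*,W_*)\neq(0,0)$, then $-1$ is a resonance. We obtain a second negative
resonance from a commuting flow (compare \cite{FP}). The dominant part of
(\ref{mod}) is the Euler--Lagrange system, in $u$ and $V$, of the $n$th DWW
Hamiltonian composed with the Miura map \cite{GJP05}. This Hamiltonian is conserved
by the modified DWW flow \cite{Kup}
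\[
2V_\tau=(V^2+2VW+V_x)_x,\qquad 2W_\tau=(W^2+2VW-W_x)_x .
\]
The gradient $Y$ of a functional conserved by a flow $X$ satisfies
$Y'[X]+X'^\dagger Y=0$ \cite{Lax}. Hence
\[
(V_\tau,W_\tau)=-\big(V_*(V_*+2W_*-1),\;W_*(W_*+2V_*+1)\big)\,t^{-3}
\]
solves the linearized system. Unless this vector vanishes, $-2$ is also a
resonance, contrary to (\ref{count}). There remain three possibilities, for which
$DH=VW+V_x$ and (\ref{Hdiff}) give the following residues:
\begin{equation}\label{table}
\begin{array}{c|ccc}
(V_*,W_*)&(1,0)&(-1,1)&(0,-1)\\ \hline
\mbox{residues of }(H_\bo,H_\bi,H_\bd)&(1,0,0)&(0,1,0)&(0,0,1)
\end{array}
\end{equation}

Each of the three does occur. Indeed $W$ is a non-invariant prime of $R$, and by
(\ref{logs}) the function $H_{\bi+\bd}$ has a pole there. Translating in $\ZZ^2$,
we see that every $H_\bp$ has a pole at some movable divisor. For
$\bp=\bo,\bi,\bd$ we have $H_\bp\in R$, so this divisor belongs to the
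corresponding column of (\ref{table}). Its expansion is a Laurent series, so
(\ref{count}) holds with only integer $r$. All the resonances are therefore
integers, and there is no branching in these three cases either.

Each of the three occurs only once. For by (\ref{kow}) all the coefficients are
fixed polynomials in $x$ and the $2n-1$ resonance coefficients, and the latter must
be algebraically independent over $k$. This determines $w$. We have shown:

\begin{result}\label{Rpoles}
A Puiseux expansion of a generic solution which defines a divisor is a Laurent
expansion. Each $H_\bp$ has a pole at exactly one movable divisor $\Theta_\bp$, and
this pole is simple with residue $1$. The movable divisors are the non-invariant
primes of $R$ and the three distinct divisors $\Theta_\bo$, $\Theta_\bi$,
$\Theta_\bd$.
\end{result}

From now on ``zero'' and ``pole'' refer to movable divisors only, and
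$\dv f=\sum w(f)\,w$ is summed over these. Taking residues in (\ref{logs}) gives
\begin{equation}\label{divs}
\begin{aligned}
\dv b_0&=\Theta_\bi+\Theta_\bj-\Theta_\bo-\Theta_\bd,\\
\dv W&=\Theta_\bo+\Theta_{\bi+\bd}-\Theta_\bi-\Theta_\bd,\\
\dv v&=\Theta_\bd+\Theta_{-\bd}-2\Theta_\bo .
\end{aligned}
\end{equation}
These also hold after translation in $\ZZ^2$, and with $\bi$ and $\bj$
interchanged. The first two therefore show that all second differences of
$\bp\mapsto\Theta_\bp$ are divisors of functions. So {\em modulo divisors of
functions, $\Theta_\bp$ is an affine function of $\bp$}.

Let us call $\theta$ {\em reduced} if $2\theta\notin\ZZ$ or $\theta=0$. This can
always be achieved using a power of $T_+$. Let $\theta$ be reduced, and let $f$
have no poles except at $\Theta_\bo$ and $\Theta_\bd$. If $2\theta\notin\ZZ$, then
$f\in R$ by Result~\ref{Rdarb}. If $\theta=0$, then $f\in R[1/b_0]=A[1/b_0]$. The
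ring $A$ is normal, and its only prime of height one containing $b_0$ is
$(a_0,b_0)$. This prime is movable, since $Da_0=-c_0-vb_0$. It is neither
$\Theta_\bo$ nor $\Theta_\bd$, since $u$ is regular there. So $f\in A\subset R$ in
this case too.

Suppose now that $f\neq0$ has no poles at all, and vanishes at $\Theta_\bo$. By
(\ref{divs}) and Result~\ref{Rdeg}, the product $g_l=\prod_{j=1}^l(v_{j\bd})^j$
satisfies
\[
\dv g_l=\Theta_\bo-(l+1)\Theta_{l\bd}+l\,\Theta_{(l+1)\bd},\qquad
\deg g_l=l(l+1).
\]
So $f/g_l$ has no pole except at $\Theta_{(l+1)\bd}$. As $\theta_{l\bd}=\theta$, it
lies in the polynomial ring $R_{l\bd}$. Hence $\deg f\geq l(l+1)$ for every $l$,
which is absurd. The differential ring of functions without poles therefore embeds
in the residue field of $\Theta_\bo$. Its transcendence degree is thus less than
$2n$, and by Section Five it is $k$. In summary:

\begin{result}\label{Rliou}
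An element of $\cF$ without poles lies in $k$. If $\theta$ is reduced, an element
with no poles except at $\Theta_\bo$ and $\Theta_\bd$ lies in $R$.
\end{result}

\section{Identification of all B\"acklund transformations}

Let $(\tilde u,\tilde v)$ be a generic solution, over $k$, of a member of the
hierarchy with index $\tilde n\geq2$ and any parameters. Let its independent
variable be any $\tilde x\in k$ with $\phi=D\tilde x\neq0$. We suppose that its
field $\tilde\cF$ and the field $\cF$ lie in a common differential field, and are
not algebraically independent over $k$. By Result~\ref{Rirr} each is algebraic over
the other, so $\tilde n=n$. Applying powers of $T_+$ to the two solutions, we may
assume that $\theta$ and $\tilde\theta$ are reduced.

We show first that the relation is birational. The compositum $\cM=\cF\tilde\cF$ is
finite over $\cF$. Any extension to $\cM$ of a movable divisor of $\cF$ is given by
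a Puiseux expansion in $t$, and restricts to a divisor of $\tilde\cF$. The local
parameter for the second equation is $\tilde t=\phi t+O(t^2)$, a power series in
$t$. So by Result~\ref{Rpoles} the expansions of $\tilde u$ and $\tilde v$ are
Laurent series in $t$. Thus $\cM/\cF$ is unramified at every movable divisor.

By Result~\ref{Rdarb} and the purity of the branch locus \cite{SGA}, $\cM$ defines
an unramified covering of affine space if $2\theta\notin\ZZ$, and of the complement
of the hyperplane $b_0=0$ if $\theta=0$. In the first case $\cM=\cF$. In the second
$\cM=\cF(b_0^{1/r})$, and $r=1$ because $b_0$ has a simple pole at $\Theta_\bo$. By
symmetry, $\cF=\tilde\cF$. The two solutions thus have the same movable divisors
and, by Result~\ref{Rdeg}, the same degree.

We next find the class of the divisor $\tilde\Theta_\bo$. Since $R$ is a polynomial
ring, Result~\ref{Rpoles} allows us to write
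\[
\tilde\Theta_\bo=m_1\Theta_\bo+m_2\Theta_\bi+m_3\Theta_\bd+\dv f
\]
with integers $m_1,m_2,m_3$. As a series in $t$, the function $\phi\tilde H$ has
residue $1$ at $\tilde\Theta_\bo$. Hence
$\phi\tilde H-m_1H_\bo-m_2H_\bi-m_3H_\bd-Df/f$ has no poles, and lies in $k$.
Putting $m=m_1+m_2+m_3$ and using (\ref{Hdiff}), we get
\[
\deg(\phi\tilde H-mH)\leq1 .
\]
By symmetry $\deg(H-\tilde m\phi\tilde H)\leq1$ for some integer $\tilde m$. Since
$\deg H=n+2$, it follows that $m\tilde m=1$.

Because the class of $\Theta_\bp$ is affine in $\bp$, every integer combination of
$\Theta_\bo,\Theta_\bi,\Theta_\bd$ whose coefficients add up to $1$ is equivalent
to some $\Theta_\bp$. If $m=-1$, then $\tilde\Theta_\bo+\Theta_\bp$ is the divisor
of a function, contrary to Result~\ref{Rliou}. So $m=1$, and for some $\bp$ and
some $g\in\cF$ we have
\[
\dv g=\tilde\Theta_\bo-\Theta_\bp .
\]

We claim that $\bp$ can be chosen so that $g\in k$. By Result~\ref{Rliou},
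$1/g\in\tilde R$, and so $\deg g\leq0$. If $\theta_\bp$ is reduced, then also
$g\in R_\bp$, whence $g\in k$. This settles the case $2\theta\notin\ZZ$. If
$\theta=0$, then $V^-=V$ and $\Theta_\bi=\Theta_\bj$. The class of $\Theta_{(i,j)}$
then depends only on $i+j$, and we may take $\bp=l\bd$ or $\bp=l\bd+\bi$. In the
first case $\theta_\bp=0$ is reduced. In the second, let $B=(b_0)_{l\bd}$. Then
\[
\dv(g^2B)=2\tilde\Theta_\bo-\Theta_{l\bd}-\Theta_{(l+1)\bd},
\]
so $g^2B$ is a polynomial in $R_{l\bd}$ of degree at most $n$. The prime $B$, which
has degree $n$, occurs in it to an odd power. So $g\in k$ once more. We conclude
that $\tilde\Theta_\bo=\Theta_\bp$.

We now convert equalities of divisors into formulae. Suppose that
$\tilde\Theta_\bq=\Theta_\bp$. Then $\kappa=\phi\tilde H_\bq-H_\bp$ has no poles, and
lies in $k$. Differentiating, we obtain
\[
\phi^2\tilde v_\bq+(D\phi)\tilde H_\bq=v_\bp+D\kappa .
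\]
Comparison of degrees shows that $D\phi=0$. By (\ref{divs}), the function
$v_\bp+D\kappa=\phi^2\tilde v_\bq$ then has zeros of total multiplicity two. On the
other hand it is a prime element of $A_\bp$, because by (\ref{top}) it is linear in
the generator $a_{n-1}$, which does not occur in the relation defining that ring. At
every movable divisor other than $\Theta_\bp$ and $\Theta_{\bp+\bd}$ the functions
$u_\bp$ and $v_\bp$ are regular, so that the centre in $A_\bp$ has height one. These
divisors therefore account for at most one simple zero. At $\Theta_\bp$ there is a
pole. So $v_\bp+D\kappa$ vanishes at $\Theta_{\bp+\bd}$. Since $v_\bp$ vanishes there
too, $D\kappa=0$.

Taking $\bq=\bo$ gives $\phi^2\tilde v=v_\bp$, and then (\ref{divs}) gives
$\tilde\Theta_\bd=\Theta_{\bp\pm\bd}$. Applying the last paragraph also with
$\bq=\bd$, and subtracting, we find that $\phi\tilde u$ differs by a constant from
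$H_\bp-H_{\bp\pm\bd}$. According to the sign, this is $u_\bp$ or
$-(u_\bp+D\log v_\bp)$. We now replace $(u,v)$ by $(u_\bp,v_\bp)$, and in the second
case we also apply some $Z_\zeta$ with $\epsilon=-1$. We are left with
\begin{equation}\label{gal}
\phi\tilde u=u+2\eta,\qquad\phi^2\tilde v=v,
\end{equation}
where $\phi=d\tilde x/dx$ and $\eta$ are constants of $k$.

Put $\tilde\lambda=(\lambda+\eta)/\phi$. By (\ref{gal}) and the uniqueness of the
solution of (\ref{res}), we have
$\tilde{\mathsf b}(\tilde\lambda)=\phi\,\mathsf b(\lambda)$. Equation (\ref{first}),
for the two solutions, therefore gives $(\Pi\mathsf b)_{-1}=0$, where
\[
\Pi(\lambda)=\phi^{n+1}\big(\tilde P(\tilde\lambda)-\tfrac12\big)
-\big(P(\lambda)-\tfrac12\big).
\]
This polynomial has degree at most $n$ and coefficients in $k$, and our condition
reads $\sum_{j=0}^n\Pi_jL_j=0$. Since $\deg L_j=j$ for $j\leq n$, we get $\Pi=0$.
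Differentiating with respect to $x$ gives $\phi^{n+1}(\lambda+\eta)=\lambda$. So
$\eta=0$, $\phi^{n+1}=1$ and $\tilde P(\tilde\lambda)=P(\phi\tilde\lambda)$. The second
equation of (\ref{hier}) then gives $\tilde\theta^2=\theta^2$. Thus (\ref{gal}) is the
scaling $Z_\phi$, and our two original solutions are related by an element of
$\mathcal G$.

Finally, consider any finite family of generic solutions whose fields are not
algebraically independent over $k$. Take a minimal such subfamily. Adjoin all but two
of its members to $k$, and take the algebraic closure. Over the resulting field the
remaining two members are generic and dependent. Since $k$ was arbitrary in the above
argument, they are related by an element of $\mathcal G$. This completes the proof of
our main result.

\begin{theorem}
Consider finitely many solutions, each generic over $k$, of members of the hierarchy
{\rm(\ref{hier})} of orders $2n_1,\ldots,2n_N\geq4$, with arbitrary complex parameters
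and arbitrary nonconstant independent variables in $k$. Either these solutions and
their derivatives generate a field of transcendence degree $2(n_1+\cdots+n_N)$ over
$k$, or two of them have the same order $2n$ and are related by one of the BTs
\[
Z_\zeta\,T_+^iT_-^j,\qquad i,j\in\ZZ,\quad\zeta^{2n+2}=1 .
\]
In the latter case, with $\epsilon=\zeta^{n+1}$, their independent variables and
parameters satisfy
\begin{equation}\label{par}
\begin{gathered}
\tilde x=\epsilon\zeta x,\qquad\tilde h_l=\zeta^{l-n}h_l,\\
\tilde\alpha-1=\epsilon(\alpha-1+i+j),\qquad\tilde\beta=\pm(\beta-2i+2j).
\end{gathered}
\end{equation}
In particular $\mathcal G\cong\ZZ^2\rtimes(\ZZ_2\times\ZZ_{2n+2})$ is the full group of
BTs of the $n$th member, and no further BT, rational or algebraic, appears at special
values of the parameters.
\end{theorem}

Let us compare this with the two main observations of \cite{GJP05}. The first concerns
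the ``hat'' and ``tilde'' BTs. For $P_{IV}$ these relate two copies of the same
equation, with parameter changes such as $\tilde\alpha=(2-2\alpha-3\beta)/4$. By
(\ref{par}), for $n\geq2$ one of $\tilde\alpha\pm\alpha$ is always an integer. So
{\em these parameter changes cannot be realized, for general $\alpha$ and $\beta$, by
any algebraic auto-BT of a higher member}. The $A_2^{(1)}$ symmetry belongs to the first
member alone.

The second observation concerns the number of fundamental BTs. Let us regard $S$ and the
scalings as trivial, and consider the BTs which preserve the coefficients $h_l$. By
(\ref{par}), these are the ones with $\zeta^{n-l}=1$ whenever $h_l\neq0$. If all such
$\zeta$ have $\epsilon=1$, as happens for example when $h_{n-1}\neq0$, then {\em there is
exactly one nontrivial fundamental BT, namely $T_+$}. This is now a statement about all
BTs, and not only about the known ones. Otherwise, as for example when all the $h_l$
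vanish, exactly two are needed, $T_+$ and one $Z_\zeta$ with $\epsilon=-1$. For the trivial
BTs fix $\alpha$, whereas the whole group then acts on $\alpha$ as an infinite dihedral
group, which is not cyclic.

\section{Conclusions}

We have found all algebraic relations between generic solutions of the members of order at
least four of the $P_{IV}$ hierarchy, and of its modifications, for all parameter values.
They are generated by a Schlesinger transformation, a change of sign and a finite cyclic
group. We have also shown that these solutions cannot be obtained from ODEs of lower order.

Our results do not classify the non-generic solutions, such as those coming from the special
integrals of \cite{GJP05} or from the reduction to the $P_{II}$ hierarchy \cite{AM}. Nor do
they cover $n=1$, for which the Theorem is false as stated, because of the additional BTs of
$P_{IV}$ and its folding transformation \cite{TOS}. It would be natural to try the same
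approach on other hierarchies whose dominant terms linearize on a simple abelian variety.

\end{document}
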